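\documentclass[leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\convo}{\widehat{\OO}}
\newcommand{\Herm}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\XS}{\overline{X}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\liep}{\mathfrak{p}}
\newcommand{\lia}{\mathfrak{a}}
\newcommand{\lieb}{\mathfrak{b}}
\newcommand{\liee}{\mathfrak{e}}
\newcommand{\liem}{\mathfrak{m}}
\newcommand{\liet}{\mathfrak{t}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
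\newcommand{\Sl}{\operatorname{SL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Satake compactifications and the moment map]
{Satake compactifications and the moment map: a short proof of the
Biliotti-Ghigi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $M\subset\PP(V)$ be the flag manifold attached to an irreducible
  representation of a complex semisimple group $G=K^\C$. Biliotti and
  Ghigi proved that averaging the moment map of $M$ gives a
  homeomorphism from the Satake compactification of $G/K$ onto the
  convex hull of a coadjoint orbit. We give a proof that uses no roots,
  no Morse theory and no description of either boundary. Surjectivity
  comes from Brouwer's fixed point theorem. Injectivity comes from the
  monotonicity of the logarithm, together with the same surjectivity
  statement applied to the intersection of two flats. We also recover the
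  correspondence between boundary components and faces and the sharp
  bound for $\lambda_1$ on Hermitian symmetric spaces.
\end{abstract}

\subjclass[2020]{32M10; 53C35; 58J50}

\maketitle

\tableofcontents

\section{Introduction}

To bound the first eigenvalue $\lambda_1$ of the Laplacian from above
one needs test functions of mean zero. Hersch \cite{hersch} found them
on $S^2$ by moving the centre of mass of a measure to the origin with a
conformal map. Bourguignon, Li and Yau \cite{bly} did the same on
$\PP^n$. Biliotti and Ghigi \cite{bg} extended the construction to all
flag manifolds, and showed that it identifies a Satake compactification
with a convex body. The purpose of this paper is to give a short and
elementary proof of their theorem.

The setting is the following. Let $G$ be a connected complex semisimple
Lie group, $K$ a maximal compact subgroup, $\theta$ the Cartan
involution and $X=G/K$. Let $\tau:G\to\Sl(V)$ be an irreducible
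representation with finite kernel, and fix a $K$-invariant Hermitian
product on $V$. These data determine a Satake compactification $\XS$ of
$X$, a closed orbit $M\subset\PP(V)$ and a moment map
$\Phi:M\to\liek^*$. Write $\convo$ for the convex hull of the coadjoint
orbit $\OO=\Phi(M)$. The \emph{Bourguignon-Li-Yau map} of a Borel
probability measure $\gamma$ on $M$ is
\begin{gather*}
  \Psi_\gamma:X\to\liek^*,\qquad
  \Psi_\gamma(gK)=\int_M\Phi(\rho(g)\cdot x)\,d\gamma(x),
\end{gather*}
where $\rho(g)=\sqrt{g\theta(g^{-1})}\in\exp(i\liek)$ is the positive
factor in the polar decomposition of $g$. The measure $\gamma$ is called
\emph{admissible} if every hyperplane section of $M$ is $\gamma$-null.
The main results of \cite{bg} are these.

\begin{teo}\label{A}
  For admissible $\gamma$ the map $\Psi_\gamma$ has a continuous
  extension to $\XS$. For the $K$-invariant probability measure $\mu$
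  this extension is a homeomorphism $\Psi_\mu:\XS\to\convo$.
\end{teo}

\begin{teo}\label{B}
  For every admissible $\gamma$ one has $\Psi_\gamma(\XS)=\convo$ and
  $\Psi_\gamma(\partial\XS)\subset\partial\convo$.
\end{teo}

The proof in \cite{bg} goes through the boundary one component at a
time. It starts from Satake's classification of the components
\cite{satake} and attaches a smaller flag manifold to each. A Hessian
computation with roots, Morse-Bott theory and the
Atiyah-Guillemin-Sternberg theorem then locate a face of $\convo$ for
each component. A covering argument on each component gives Theorem
\ref{A}, from which Theorem \ref{B} follows by degree theory. Biliotti
\cite{biliotti} extended both theorems to real semisimple groups. He
keeps this strategy, but replaces its most technical steps by the theory
of faces of polar orbitopes \cite{bgh}. Surjectivity onto the interior
of the convex hull was proved for general K\"ahler manifolds and
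sufficiently regular measures in \cite{bg2}, by means of Kempf-Ness
functions and Morse-Bott theory. That $\XS$ is a ball was known earlier
from work of Ji \cite{ji} and Kor\'anyi \cite{koranyi}, which does not
concern the map $\Psi_\mu$.

The proof below treats interior and boundary points together. It has
three steps.
\begin{enumerate}
\item[(a)] Identify $X$ and $\liek^*$ with $\liep=i\liek$. The equation
  $\Psi_\gamma(e^\xi)+\xi/n=y$ has a solution by Brouwer's theorem, and
  for $y\in\convo$ any limit of solutions is a preimage of $y$. This
  works inside every subspace of $\liep$ preserved by $\Psi_\gamma$.
\item[(b)] $\Psi_\gamma$ is injective on the closure of a maximal flat
  through the origin, because $(p-q)(\log p-\log q)>0$ for $p\neq q$.
\item[(c)] If two points have the same image under $\Psi_\mu$, choose a
  closed flat through each. By (a) there is a third preimage lying in
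  both closed flats. By (b) it equals both points.
\end{enumerate}
From the structure theory of $G$ we need only the polar decomposition
and the basic facts on maximal tori.

Several ingredients are borrowed. The extension of $\Psi_\gamma$ by
square roots and dominated convergence is that of \cite{bg}. Topological
existence arguments in this problem go back to \cite{hersch,bly}, and
the perturbation by $\xi/n$ is a standard device for monotone operators
\cite[Ch.~3]{deimling}. Statements like Lemma \ref{top} below are
familiar for quantum exponential families \cite{weis-top}. Step (b) is
an averaged form of the uniqueness in Birch's theorem \cite{birch}, that
is, of the injectivity of the moment map on the nonnegative part of a
toric variety \cite[\S4.2]{fulton}; for the binomial equations used
there see \cite{rka}. The closure of a flat was studied through a moment
map in \cite{ji}. What seems to be new is step (c), together with the
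form of (a) that makes it possible. These remove the need to analyse the
boundary.

For completeness we also derive two further results of \cite{bg}.

\begin{teo}\label{C}
  $\Psi_\mu$ restricts to a diffeomorphism from $X$ onto the interior of
  $\convo$, and from each boundary component of $\XS$ onto an open face
  of $\convo$.
\end{teo}

\begin{teo}\label{D}
  On a Hermitian symmetric space $M$ of compact type, every K\"ahler
  metric $g$ in the class $2\pi c_1(M)$ has $\lambda_1(g)\leq2$. Equality
  holds for the symmetric metric.
\end{teo}

Section \ref{sec-flags} describes $\Phi$ and $\XS$ in terms of Hermitian
matrices. Theorem \ref{B} is proved in \S\ref{sub-onto} and Theorem
\ref{A} in \S\S\ref{sub-flat}-\ref{sub-inv}; these proofs use nothing
that comes later. Theorem \ref{C} is proved in \S\ref{sub-faces}, the
only place where Satake's description of the boundary components is
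quoted. Section \ref{sec-eig} contains the proof of Theorem \ref{D}.

\section{Flag manifolds and compactifications in matrix form}
\label{sec-flags}

\subsection{The moment map}

Let $\Herm$ be the space of Hermitian endomorphisms of $V$, with the
scalar product $(\xi,\eta)=\tr\xi\eta$, and put
$\liep=d\tau(i\liek)\subset\Herm$. We write $g$ for $\tau(g)$, so $K$
acts on $\Herm$ and on $\liep$ by conjugation. Since $d\tau$ is
injective, we may identify $\liep$ equivariantly with $\liek^*$, sending
$y$ to the functional $Z\mapsto(y,-i\,d\tau(Z))$. The Fubini-Study moment
map is then the $K$-equivariant map $\Phi:M\to\liep$ given by
\begin{gather}\label{moment}
  (\Phi([v]),\xi)=\frac{\langle\xi v,v\rangle}{|v|^2},\qquad\xi\in\liep.
\end{gather}
Let $h(\xi)$ be the largest eigenvalue of $\xi$. The function $h$ is
continuous and positively homogeneous. By \eqref{moment} the compact
convex set $\convo$ satisfies
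\begin{gather}\label{support}
  \convo\subset\CC:=\{y\in\liep:(y,\xi)\leq h(\xi)
  \text{ for all }\xi\in\liep\}.
\end{gather}
As $\tau$ is irreducible, no hyperplane contains $M$. So hyperplane
sections are proper analytic subsets of the connected complex manifold
$M$. Hence every smooth probability measure, and $\mu$ in particular, is
admissible.

A \emph{flat} is a subspace $\lia=d\tau(i\liet)\subset\liep$, where
$\liet$ is the Lie algebra of a maximal torus $T\subset K$. We use three
standard facts \cite[Ch.~IV]{knapp}: the elements of $\lia$ are diagonal
in a common orthonormal basis of $V$; the fixed set of $T$ in $\liep$ is
$\lia$; and the conjugates $k\lia k^{-1}$, $k\in K$, cover $\liep$.

\subsection{The Satake compactification}

By definition $\XS$ is the closure of the image of the embedding
$X\to\PP(\Herm)$, $gK\mapsto[gg^*]$, and $\partial\XS=\XS\setminus X$.
Let $\Sigma\subset\Herm$ be the compact set of positive semidefinite
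endomorphisms of operator norm $1$, and put
\begin{gather*}
  E:\liep\to\Sigma,\qquad E(\xi)=e^{\xi-h(\xi)}.
\end{gather*}
The map $\Sigma\to\PP(\Herm)$, $A\mapsto[A^2]$, is continuous and
injective, hence a closed embedding. If $\rho(g)=e^\xi$, it sends
$E(\xi)$ to $[gg^*]$. So from now on we identify $X$ with $E(\liep)$ and
$\XS$ with the closure of $E(\liep)$ in $\Sigma$. For a linear subspace
$\liee\subset\liep$ let $\XS_\liee$ be the closure of $E(\liee)$.

\begin{lemma}\label{cover}
  Every point of $\XS$ lies in $\XS_\lia$ for some flat $\lia$.
\end{lemma}
\begin{proof}
  Fix one flat $\lia$. The union over $k\in K$ of the sets
  $\XS_{k\lia k^{-1}}=k\XS_\lia k^{-1}$ is compact and contains
  $E(\liep)$.
\end{proof}

\begin{lemma}\label{top}
  Suppose that $E(\xi_n)\to A$ and $\xi_n/t_n\to u$, where
  $\xi_n\in\liep$ and $t_n\to+\infty$. Then $uA=h(u)A$.
\end{lemma}
\begin{proof}
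  Put $D_n=h(\xi_n)-\xi_n\geq0$. Since $0\leq se^{-s}\leq1$ for
  $s\geq0$, the operator $D_nE(\xi_n)=D_ne^{-D_n}$ has norm at most $1$.
  Dividing by $t_n$ and passing to the limit gives $(h(u)-u)A=0$.
\end{proof}

\section{The Bourguignon-Li-Yau map}

Throughout this section $\gamma$ is an admissible probability measure.

\subsection{Extension and surjectivity}\label{sub-onto}

Let $A\in\XS$. For $\gamma$-almost every $x=[v]\in M$ we have $Av\neq0$,
so $Ax:=[Av]$ is defined. At such a point $A_n\to A$ implies
$A_nx\to Ax$. In particular $Ax\in M$, because $M$ is closed and
$G$-invariant. By dominated convergence
\begin{gather*}
  \Psi_\gamma(A):=\int_M\Phi(Ax)\,d\gamma(x)
\end{gather*}
defines a continuous map $\XS\to\convo$. On $X$ it is the map of the
introduction. This proves the first assertion of Theorem \ref{A}.

In the situation of Lemma \ref{top} each line $Ax$ lies in the
$h(u)$-eigenspace of $u$. Therefore \eqref{moment} gives
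\begin{gather}\label{key}
  (\Psi_\gamma(A),u)=h(u).
\end{gather}

\begin{prop}\label{onto}
  Let $\liee\subset\liep$ be a linear subspace with
  $\Psi_\gamma(\XS_\liee)\subset\liee$. Then every $y\in\CC\cap\liee$ has
  a preimage in $\XS_\liee$.
\end{prop}
\begin{proof}
  For each $n\geq1$ the map $\xi\mapsto n\,(y-\Psi_\gamma(E(\xi)))$ is a
  continuous self-map of $\liee$ with bounded image. By Brouwer's theorem,
  applied to a large ball, it has a fixed point $\xi_n$. Along a
  subsequence $E(\xi_n)$ converges to some $A\in\XS_\liee$, and then
  $\xi_n/n\to u:=y-\Psi_\gamma(A)$. By \eqref{key} and the definition of
  $\CC$,
  \begin{gather*}
    |u|^2=(y,u)-(\Psi_\gamma(A),u)=(y,u)-h(u)\leq0.
  \end{gather*}
  Thus $\Psi_\gamma(A)=y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
  Proposition \ref{onto} with $\liee=\liep$ and \eqref{support} give
  $\CC\subset\Psi_\gamma(\XS)\subset\convo\subset\CC$. Hence
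  \begin{gather}\label{equal}
    \Psi_\gamma(\XS)=\convo=\CC.
  \end{gather}
  If $A=\lim E(\xi_n)$ lies in $\partial\XS$, then $|\xi_n|\to\infty$,
  since $E$ is continuous. Along a subsequence $\xi_n/|\xi_n|$ tends to a
  unit vector $u$. By \eqref{key} and \eqref{support} the point
  $\Psi_\gamma(A)$ maximizes the nonzero linear form $(\cdot,u)$ on
  $\convo$. So it lies in $\partial\convo$.
\end{proof}

\subsection{Injectivity on the closure of a flat}\label{sub-flat}

Fix a flat $\lia$ and an orthonormal basis $e_1,\dots,e_N$ of $V$ that
diagonalizes it. By admissibility, for almost every $x=[v]$ all the
coordinates $v_j$ are nonzero. For $A=\diag(a_j)\in\XS_\lia$ put
\begin{gather*}
  p^A_j(x)=\frac{a_j^2|v_j|^2}{|Av|^2},\qquad
  m^A_j=\int_Mp^A_j\,d\gamma.
\end{gather*}
Both $p^A(x)$ and $m^A$ are probability vectors, and $m^A_j>0$ if and
only if $a_j>0$. By \eqref{moment},
$(\Psi_\gamma(A),\xi)=\sum_jm^A_j\xi_{jj}$ for $\xi\in\lia$. We use the
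convention $0^0=1$.

\begin{lemma}\label{binomial}
  Let $A\in\XS_\lia$, and let $q$ be a probability vector such that
  $\sum_jq_j\xi_{jj}=(\Psi_\gamma(A),\xi)$ for all $\xi\in\lia$. Then
  \begin{gather*}
    \prod_ja_j^{q_j}=\prod_ja_j^{m^A_j}>0.
  \end{gather*}
  In particular $q_j=0$ whenever $a_j=0$.
\end{lemma}
\begin{proof}
  The functions $\prod c_j^{q_j}$ and $\prod c_j^{m^A_j}$ of
  $\diag(c_j)\in\XS_\lia$ are continuous. At $E(\xi)$, $\xi\in\lia$, both
  equal $\exp((\Psi_\gamma(A),\xi)-h(\xi))$. By density they agree at
  $A$. The second is positive at $A$, since $a_j=0$ implies $m^A_j=0$.
\end{proof}

\begin{prop}\label{inj}
  $\Psi_\gamma$ is injective on $\XS_\lia$.
\end{prop}
\begin{proof}
  Let $A=\diag(a_j)$ and $B=\diag(b_j)$ in $\XS_\lia$ have the same
  image. Apply Lemma \ref{binomial} to $A$ with $q=m^B$, and to $B$ with
  $q=m^A$. It shows that the sets $\{j:a_j>0\}$ and $\{j:b_j>0\}$
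  coincide. Call this set $L$. Taking logarithms, the lemma also gives
  \begin{gather*}
    \sum_{j\in L}(m^A_j-m^B_j)\log(a_j/b_j)=0.
  \end{gather*}
  For almost every $x$ and every $j\in L$,
  \begin{gather}\label{logs}
    \log p^A_j(x)-\log p^B_j(x)=2\log(a_j/b_j)+2\log(|Bv|/|Av|).
  \end{gather}
  The last term is independent of $j$, and
  $\sum_{j\in L}(p^A_j(x)-p^B_j(x))=0$. Hence
  \begin{gather*}
    \int_M\sum_{j\in L}(p^A_j-p^B_j)(\log p^A_j-\log p^B_j)\,d\gamma
    =2\sum_{j\in L}(m^A_j-m^B_j)\log(a_j/b_j)=0.
  \end{gather*}
  Each summand under the integral is nonnegative and vanishes only where
  $p^A_j=p^B_j$. So $p^A=p^B$ almost everywhere. By \eqref{logs} the
  ratio $a_j/b_j$ is then independent of $j\in L$. Since $A$ and $B$ both
  have norm $1$, they are equal.
\end{proof}

\subsection{The invariant measure}\label{sub-inv}

\begin{proof}[Proof of Theorem \ref{A}]
  We know that $\Psi_\mu:\XS\to\convo$ is continuous and onto. As $\XS$
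  is compact, it remains to prove injectivity.

  Since $\mu$ is invariant, the substitution $x\mapsto kx$ gives
  $\Psi_\mu(kAk^{-1})=k\Psi_\mu(A)k^{-1}$ for $k\in K$. A maximal torus
  $T$ with flat $\lia$ fixes every point of $\XS_\lia$, and its fixed set
  in $\liep$ is $\lia$. Therefore
  \begin{gather}\label{flat-flat}
    \Psi_\mu(\XS_\lia)\subset\lia\qquad\text{for every flat }\lia.
  \end{gather}

  Now let $\Psi_\mu(A)=\Psi_\mu(B)=y$. By Lemma \ref{cover} there are
  flats $\lia$ and $\lieb$ with $A\in\XS_\lia$ and $B\in\XS_\lieb$. Put
  $\liee=\lia\cap\lieb$, so that $\XS_\liee\subset\XS_\lia\cap\XS_\lieb$.
  By \eqref{flat-flat} we have $y\in\liee$ and
  $\Psi_\mu(\XS_\liee)\subset\liee$. Proposition \ref{onto} yields
  $C\in\XS_\liee$ with $\Psi_\mu(C)=y$. Proposition \ref{inj}, applied to
  $\lia$ and to $\lieb$, gives $A=C=B$.
\end{proof}

\begin{remark}
  The extension is constructed in \cite{bg} for admissible measures, as
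  here, and some such hypothesis is necessary. Take $G=\Sl(2,\C)$,
  $V=\C^2$ and the Dirac measure at $[e_1]$. As $\eps\to0^+$ the positive
  matrices
  $\left(\begin{smallmatrix}\eps&0\\0&1\end{smallmatrix}\right)$ and
  $\left(\begin{smallmatrix}2\eps^2&\eps\\\eps&1\end{smallmatrix}\right)$
  have the same limit. The first fixes $[e_1]$, while the second sends it
  to $[2\eps:1]\to[e_2]$. So there is no continuous extension.
\end{remark}

\subsection{Boundary components and faces}\label{sub-faces}

The \emph{open faces} of $\convo$ are the relative interiors of its
faces; they partition $\convo$ \cite[\S18]{rockafellar}. For
$y,z\in\convo$ write $z\preceq y$ if $y=\eps z+(1-\eps)w$ for some
$w\in\convo$ and $0<\eps<1$. This means that $z$ belongs to the smallest
face containing $y$. So $y$ and $z$ lie in the same open face if and only
if $z\preceq y$ and $y\preceq z$. To compute this relation we lift it to
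density matrices, as in \cite{weis-supp}. We write $\pi_W$ for the
orthogonal projection of $V$ onto a subspace $W$.

\begin{prop}\label{faces}
  For $A,B\in\XS$ one has $\Psi_\gamma(B)\preceq\Psi_\gamma(A)$ if and
  only if $\ker A\subset\ker B$.
\end{prop}
\begin{proof}
  Let $\DD=\{\sigma\in\Herm:\sigma\geq0,\ \tr\sigma=1\}$, and let
  $\pr:\Herm\to\liep$ be the orthogonal projection. By \eqref{moment},
  $\Phi(x)=\pr\pi_x$. So $\convo\subset\pr\DD\subset\CC$, and
  $\pr\DD=\convo$ by \eqref{equal}. Put
  $\sigma_A=\int_M\pi_{Ax}\,d\gamma(x)\in\DD$. Then
  $\pr\sigma_A=\Psi_\gamma(A)$ and, for $w\in V$,
  \begin{gather*}
    \langle\sigma_Aw,w\rangle
    =\int_M\frac{|\langle v,Aw\rangle|^2}{|Av|^2}\,d\gamma([v]).
  \end{gather*}
  By admissibility $\ker\sigma_A=\ker A$.

  If $\ker A\subset\ker B$, then $\sigma_A\geq\eps\sigma_B$ for small
  $\eps>0$. Thus $\sigma_A=\eps\sigma_B+(1-\eps)\sigma'$ with
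  $\sigma'\in\DD$, and it suffices to apply $\pr$.

  Conversely, if $\Psi_\gamma(B)\preceq\Psi_\gamma(A)$, then
  $\Psi_\gamma(A)=\pr\sigma$, where $\sigma=\eps\sigma_B+(1-\eps)\sigma'$
  with $\sigma'\in\DD$ and $0<\eps<1$. Choose a flat $\lia$ with
  $A\in\XS_\lia$ and apply Lemma \ref{binomial} with
  $q_j=\langle\sigma e_j,e_j\rangle$. If $Ae_j=0$, then $q_j=0$. Hence
  $\langle\sigma_Be_j,e_j\rangle=0$ and $Be_j=0$. These vectors $e_j$
  span $\ker A$.
\end{proof}

We now recall what the boundary components are; see \cite{satake} and
\cite[Prop.~I.4.29, Cor.~I.4.32]{borel-ji}. Together with $X$ they form
a partition of $\XS$, whose members we call \emph{strata}. To a stratum
$Y$ belong a nonzero subspace $W\subset V$ and a connected
$\theta$-stable semisimple subgroup $S\subset G$, possibly trivial, which
preserves $W$ and acts on it with finite kernel. The map
$s\mapsto[s\pi_Ws^*]\in\PP(\Herm)$ identifies the manifold $S/(S\cap K)$
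with $Y$. Different strata have different subspaces $W$. (In the usual
notation $W=kV_I$ and $Y=k\cdot X_I$. The stabilizer $kP_Jk^{-1}$ of $W$
determines $I$ and $kP_J$, hence $Y$.)

\begin{proof}[Proof of Theorem \ref{C}]
  The elements of $Y$ have kernel $W^\perp$, so the strata are the level
  sets of $A\mapsto\ker A$. By Theorem \ref{A} and Proposition
  \ref{faces}, $\Psi_\mu$ maps $Y$ bijectively onto an open face. A
  bijective immersion is a diffeomorphism, so it suffices to show that
  $\Psi_\mu|_Y$ is an immersion. For $Y=X$ the open face then has
  dimension $\dim\liep$, and is the interior of $\convo$.

  The computation is the one in \cite[\S3.2]{bg}. As $S$ is closed under
  adjoints, it commutes with $\pi_W$. Let $s=\rho(s)k$ be the polar
  decomposition of $s\in S$. The point of $Y\subset\Sigma$ defined by $s$
  is a multiple of $\rho(s)\pi_W=s\pi_Wk^{-1}$. Since $\mu$ is invariant,
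  its image is
  \begin{gather*}
    F(s)=\int_M\Phi(s\pi_Wx)\,d\mu(x).
  \end{gather*}
  This is smooth in $s$, because $\pi_Wx$ stays in the compact manifold
  $M$. Let $\xi$ be a nonzero element of
  $\liep_S=\liep\cap d\tau(\operatorname{Lie}S)$, and let $w=w(x)$ be a
  unit vector in the line $s\pi_Wx$. By \eqref{moment},
  \begin{gather*}
    \frac{d}{dt}\Big|_{t=0}(F(e^{t\xi}s),\xi)
    =2\int_M\big(|\xi w|^2-\langle\xi w,w\rangle^2\big)\,d\mu.
  \end{gather*}
  The integrand is positive unless $w$ is an eigenvector of $\xi$. Now
  $\xi|_W$ is nonzero and traceless, so its eigenspaces are proper
  subspaces of $W$. Their preimages under the surjection $s\pi_W:V\to W$
  are proper subspaces of $V$, which cut out null sets of $M$. So the
  integral is positive. Thus $dF$ has rank at least $\dim\liep_S=\dim Y$
  everywhere, and $\Psi_\mu|_Y$ is an immersion.
\end{proof}

\section{Application to the first eigenvalue}\label{sec-eig}

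We deduce Theorem \ref{D} from Theorem \ref{B} by the method of
\cite{bly} and \cite[\S4]{bg}. Let $M$ be a Hermitian symmetric space of
compact type and of complex dimension $n$. Let $g_0$ be the symmetric
metric with $\operatorname{Ric}(g_0)=g_0$ and $\omega_0\in2\pi c_1(M)$
its K\"ahler form. Let $K$ be the identity component of the isometry
group, so that $G=K^\C$ is the identity component of the automorphism
group. Let $K_0$ be the stabilizer of a point $x_0$, write
$\liek=\liek_0\oplus\liem$ for the Cartan decomposition, and let $\kappa$
be the Killing form of $\liek$. We use three classical facts.
\begin{enumerate}
\item[(i)] On $\liem=T_{x_0}M$ the metric $g_0$ is $-\kappa/2$, and the
  complex structure is $J=\ad H$ for an element $H$ of the centre of
  $\liek_0$ \cite[Ch.~XI, \S9]{kn}.
\item[(ii)] The $G$-module $V=H^0(M,-K_M)^*$ is irreducible, and the
  anticanonical map embeds $M$ as the closed orbit in $\PP(V)$
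  (Borel-Weil, see \cite{serre}).
\item[(iii)] A compact K\"ahler manifold with $\operatorname{Ric}(g)=g$
  has $\lambda_1\geq2$ \cite[Thm.~2.4.3]{futaki}.
\end{enumerate}

\begin{lemma}\label{sphere}
  Give $\liek$ the scalar product $-\kappa/2$, and define $f:M\to\liek$
  by $f(kx_0)=\Ad(k)H$. Then $f$ is an isometric immersion of $(M,g_0)$,
  $|f|^2=n$, and the moment map of the embedding in \textup{(ii)} is
  $\Phi=\kappa(f,\cdot)/2$.
\end{lemma}
\begin{proof}
  By equivariance it is enough to work at $x_0$. For $w\in\liem$ we have
  $df(w)=[w,H]=-Jw$, so $df$ is isometric. Since $(\ad H)^2$ is $0$ on
  $\liek_0$ and $-1$ on $\liem$, we get $|H|^2=n$. The functionals
  $\Phi(x_0)$ and $\kappa(H,\cdot)$ are $K_0$-invariant, so both vanish
  on $\liem=[H,\liem]$. As a $K_0$-module the line $x_0\subset V$ is
  $\Lambda^n(\liem,J)^*$. Hence for $Z\in\liek_0$ formula \eqref{moment}
  gives
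  \begin{equation*}
    \Phi(x_0)(Z)=i\tr_\C(\ad Z|_\liem)=\tr_\C(J\ad Z|_\liem)
    =\kappa(H,Z)/2.\qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
  Let $\omega$ be the K\"ahler form of $g$ and $\gamma$ its normalized
  volume, which is admissible. The elements of $\liep$ are traceless, so
  $h$ has a positive minimum on the unit sphere of $\liep$. By
  \eqref{equal}, $0$ is an interior point of $\convo$. By Theorem \ref{B}
  it has a preimage in $X$. So there is $a\in G$ with
  $\int_Mf\circ a\,d\gamma=0$. Rayleigh's inequality for the components
  of $f\circ a$ and Lemma \ref{sphere} give
  \begin{gather*}
    n\,\lambda_1(g)\leq\int_M|d(f\circ a)|_g^2\,d\gamma
    =\int_M\tr_g(a^*g_0)\,d\gamma
    =2n\,\frac{\int_Ma^*\omega_0\wedge\omega^{n-1}}{\int_M\omega^n}=2n,
  \end{gather*}
  because $a^*\omega_0$ and $\omega$ are cohomologous. For $g=g_0$
  equality follows from (iii).
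\end{proof}

\end{document}
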